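# A Short Proof of the Correspondence Theorem for Quantum Programs with Conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditioning restricts attention to those executions of a program that agree with given observations. Gehnen, Unruh and Katoen added conditioning to a quantum while-language over possibly infinite-dimensional Hilbert spaces. They proved that its conditional weakest (liberal) preconditions compute the conditional (liberal) expected rewards of an operational Markov chain. This paper gives a short, self-contained proof of that theorem in full generality. Every quantity in the theorem is read off from two sums, one over the runs that end normally and one over the runs that violate an observation. Distinct runs are mutually exclusive events, and this gives the only convergence estimate that is needed.

## 1 Introduction

Deductive verification replaces the execution of a quantum program by a calculation with predicates. To trust the result, one has to know that the calculation agrees with what the program does step by step. For programs with observations there are three behaviours to account for: an execution can terminate normally, violate an observation, or diverge.

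Gehnen, Unruh and Katoen [5, Sect. 4.6] proved such an agreement. Their theorem says that the expected value of a postcondition $P$ after running $S$ on $\rho$, given that no observation is violated, is

$$
\frac{\operatorname{tr}(qwp[\![S]\!](P)\,\rho)}{\operatorname{tr}(qwlp[\![S]\!](\mathbf I)\,\rho)} .
$$

If divergence counts as success, $qwlp$ replaces $qwp$ in the numerator.

Their proof has three stages. A simultaneous structural induction establishes six properties of the denotational semantics, using $\omega$-completeness of the Loewner order and a lemma on linearity of suprema. A second structural induction compares this semantics with the Markov chain. Finally, the semantics is extended to a bounded map on all trace class operators, and the Schrödinger–Heisenberg duality theorem is applied twice.

We start from the Markov chain instead. Its normalizing factors cancel along each run, so the runs give an explicit Kraus representation of the program. This representation converges because probabilities of disjoint events sum to at most one. It satisfies the denotational clauses, and both preconditions can be written down from it.

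#### Related Work

The theorem and the definitions it refers to are from [5]. Its probabilistic predecessor is due to Olmedo et al. [8]. Another route to such results for probabilistic programs characterizes expected rewards as least fixed points [2].

The work closest in method is that of Ying [11]. For programs without observations, he defines the semantics as a sum of unnormalized states over terminating computations and derives the compositional clauses from it. Lemma 7 below adapts this idea. Unnormalized computations also underlie the recent Lean development [9]. Control flow graphs labelled by super-operators appear in Ying, Ying and Wu [12]. D'Hondt and Panangaden [4] obtain weakest preconditions from Kraus operators, and Lemma 2 uses the standard dilation going back to Stinespring [10] and Kraus [7]. We claim none of these ingredients as new. Our contribution is to combine them, and to extend them to violated observations, so that the three stages above are no longer needed.

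Recent work on infinite-dimensional weakest preconditions [6, 13] concerns unbounded predicates and costs rather than conditioning. We know of no proof of the theorem other than the one in [5].

#### Main Contributions

- **One estimate.** We label a violated observation with the complementary projector and treat it as one more way for a run to end. The inequality in Lemma 6 then shows that the denotational semantics is well defined and that both preconditions are predicates.
- **Closed forms.** The denotation, $qwp$ and $qwlp$ are each given by one formula for all programs. We use no order-completeness, fixed point theorem, linear extension argument or abstract duality theorem.
- **Full generality.** The proof covers quantum integers, infinitely many measurement outcomes, nested and diverging loops, and conditioning on an event of probability zero. It uses no result of [5].

#### Structure

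Section 2 fixes notation. Section 3 introduces the programs and expresses both semantics by runs. Section 4 derives the preconditions and proves the theorem. Section 5 gives an example, and Section 6 concludes. All proofs are given in place.

## 2 Preliminaries

### 2.1 Hilbert Spaces and Operators

Operators on a Hilbert space $\mathcal H$ are bounded, and $A\sqsubseteq B$ means that $B-A$ is positive. A *predicate* is an operator $P$ with $\mathbf 0\sqsubseteq P\sqsubseteq\mathbf I$. We write $T^+$ for the positive trace class operators, $\mathcal D^-(\mathcal H)$ for those of trace at most $1$, and $\mathcal D(\mathcal H)$ for those of trace $1$.

We use two textbook facts (see, e.g., [3]).

- **(F1)** The trace class operators form a Banach space under the trace norm, which equals the trace on $T^+$. For each operator $A$, the maps $\rho\mapsto A\rho A^\dagger$ and $\rho\mapsto\operatorname{tr}(A\rho)$ are continuous on this space.
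- **(F2)** Every $\rho\in T^+$ is a trace norm convergent sum $\sum_j|\psi_j\rangle\langle\psi_j|$. Hence $A\sqsubseteq B$ iff $\operatorname{tr}(A\rho)\le\operatorname{tr}(B\rho)$ for all $\rho\in\mathcal D^-(\mathcal H)$.

By (F1), a family in $T^+$ of finite total trace is absolutely summable, so its sum may be reordered and regrouped freely. Limits preserve $\sqsubseteq$, because $\rho\mapsto\langle\psi|\rho|\psi\rangle$ is continuous. In particular, the limit of a convergent increasing sequence is its least upper bound.

### 2.2 Quantum-specific Preliminaries

**Definition 1.** A *Kraus map* is a map $\mathcal E:T^+\to T^+$ of the form $\mathcal E(\rho)=\sum_iK_i\rho K_i^\dagger$, where the $K_i$ are operators with $\sum_i\operatorname{tr}(K_i\rho K_i^\dagger)\le\operatorname{tr}\rho$ for all $\rho\in T^+$. We write $[K]$ for $\rho\mapsto K\rho K^\dagger$.

Regrouping a double sum shows that Kraus maps commute with sums of finite total trace and are closed under composition. A sum $\sum_a\mathcal E_a$ of Kraus maps is a Kraus map whenever $\sum_a\operatorname{tr}\mathcal E_a(\rho)\le\operatorname{tr}\rho$ for all $\rho$: take all their operators together.

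A *measurement* is a possibly infinite family $\{M_m\}$ with $\sum_mM_m^\dagger M_m=\mathbf I$, where the sum converges on each vector. By (F2), it satisfies $\sum_m\operatorname{tr}(M_m\rho M_m^\dagger)=\operatorname{tr}\rho$.

**Lemma 2.** *For each Kraus map $\mathcal E$ and predicate $P$ there is an operator $\mathcal E^*(P)$ such that $\operatorname{tr}(\mathcal E^*(P)\rho)=\operatorname{tr}(P\,\mathcal E(\rho))$ for all $\rho\in T^+$.*

*Proof.* Definition 1 with $\rho=|\psi\rangle\langle\psi|$ gives $\sum_i\|K_i\psi\|^2\le\|\psi\|^2$. So $V\psi:=(K_i\psi)_i$ is a bounded linear map from $\mathcal H$ to the Hilbert space $\bigoplus_i\mathcal H$. Put $\mathcal E^*(P):=V^\dagger\big(\bigoplus_iP\big)V$. Then

$$
\langle\psi|\mathcal E^*(P)|\psi\rangle=\sum_i\langle K_i\psi|P|K_i\psi\rangle=\operatorname{tr}\big(P\,\mathcal E(|\psi\rangle\langle\psi|)\big).
$$

Sum this over a decomposition of $\rho$ as in (F2). ∎

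### 2.3 Markov Chains

In our Markov chains (MCs), each state has countably many successors of positive probability. We write $\Pr$ for the usual measure on paths from the initial state [1], $\lozenge s$ for the event that state $s$ is reached, and $\neg\lozenge s$ for its complement.

## 3 Quantum Programs with Observations

Fix finitely many variables, each with state space $\ell^2(\{0,1\})$ or $\ell^2(\mathbb Z)$, and let $\mathcal H$ be the tensor product of these spaces. An operator on a register $\bar q$ acts as the identity on the other variables.

### 3.1 Syntax

The programs of [5] are

$$
\begin{aligned}
S::={}&\mathbf{skip}\mid q:=0\mid\bar q:=U\bar q\mid\mathbf{observe}(\bar q,O)\mid S_1;S_2\\
&\mid\mathbf{measure}\ M[\bar q]:\bar S\mid\mathbf{while}\ M[\bar q]=1\ \mathbf{do}\ S .
\end{aligned}
$$

Here $U$ is unitary, $O$ is a projector, and $M=\{M_m\}$ is a measurement. The family $\bar S=\{S_m\}$ has one program per outcome, and a loop guard has outcomes $0$ and $1$. An $\mathbf{if}$ statement abbreviates a $\mathbf{measure}$ statement with outcomes $0$ and $1$.

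### 3.2 Semantics

#### 3.2.1 Operational Semantics

We list the transition rules of [5] as the labelled edges of a graph. Its nodes are the programs and two end nodes, $\downarrow$ and $\mathsf{fail}$. (The latter is a lightning symbol in [5].) With $W\equiv\mathbf{while}\ M[\bar q]=1\ \mathbf{do}\ S$, the edges are

$$
\begin{gathered}
\mathbf{skip}\xrightarrow{[\mathbf I]}{\downarrow},\qquad
q:=0\xrightarrow{\sum_n[\,|0\rangle\langle n|_q\,]}{\downarrow},\qquad
\bar q:=U\bar q\xrightarrow{[U]}{\downarrow},\\
\mathbf{observe}(\bar q,O)\xrightarrow{[O]}{\downarrow},\qquad
\mathbf{observe}(\bar q,O)\xrightarrow{[\mathbf I-O]}\mathsf{fail},\\
\mathbf{measure}\ M[\bar q]:\bar S\xrightarrow{[M_m]}S_m\quad\text{(one edge for each }m),\\
W\xrightarrow{[M_0]}{\downarrow},\qquad W\xrightarrow{[M_1]}S;W,\\
S_1;S_2\xrightarrow{\mathcal E}X;S_2\quad\text{(one edge for each edge }S_1\xrightarrow{\mathcal E}X).
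\end{gathered}
$$

Here $n$ ranges over the computational basis of $q$, and we set ${\downarrow};S_2\equiv S_2$ and $\mathsf{fail};S_2\equiv\mathsf{fail}$. The operators on the edges leaving any program together form a measurement. So all labels are Kraus maps, and the probabilities in the next definition sum to one.

**Definition 3.** For $\rho\in\mathcal D(\mathcal H)$, the MC $\mathfrak R_\rho[\![S]\!]$ starts in $\langle S,\rho\rangle$. In a state $\langle S',\sigma\rangle$ with $S'$ a program, it chooses an edge $S'\xrightarrow{\mathcal E}X$ with probability $\operatorname{tr}\mathcal E(\sigma)$ and moves to

$$
\big\langle X,\ \mathcal E(\sigma)/\operatorname{tr}\mathcal E(\sigma)\big\rangle .
$$

All pairs $\langle\mathsf{fail},\sigma\rangle$ are identified with one state $\langle\mathsf{fail}\rangle$. The states $\langle\downarrow,\sigma\rangle$, $\langle\mathsf{fail}\rangle$ and $\langle\mathit{sink}\rangle$ move to $\langle\mathit{sink}\rangle$ with probability $1$.

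This is [5, Fig. 1] rule by rule, since $\operatorname{tr}([\mathbf I-O](\sigma))=1-\operatorname{tr}(O\sigma O^\dagger)$. When several outcomes lead to the same state, their probabilities add, as they must for the rules to define an MC.

#### 3.2.2 Denotational Semantics

Let $\mathcal{DR}=\{(\rho,p)\in\mathcal D^-(\mathcal H)\times\mathbb R_{\ge0}\mid\operatorname{tr}\rho+p\le1\}$. The second entry accumulates the probability of a violation. Sums and least upper bounds of pairs are taken entrywise.

**Definition 4.** The map $[\![S]\!]:\mathcal{DR}\to\mathcal{DR}$ is specified by the following clauses.

- For $\mathbf{skip}$, $q:=0$ and $\bar q:=U\bar q$, we have $[\![S]\!](\rho,p)=(\mathcal E(\rho),p)$, where $\mathcal E$ labels the only edge leaving $S$.
- $[\![\mathbf{observe}(\bar q,O)]\!](\rho,p)=\big(O\rho O^\dagger,\ p+\operatorname{tr}\rho-\operatorname{tr}(O\rho O^\dagger)\big)$.
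- $[\![S_1;S_2]\!]=[\![S_2]\!]\circ[\![S_1]\!]$.
- $[\![\mathbf{measure}\ M[\bar q]:\bar S]\!](\rho,p)=(\mathbf 0,p)+\sum_m[\![S_m]\!](M_m\rho M_m^\dagger,0)$.
- $[\![W]\!](\rho,p)=\bigvee_n[\![W^n]\!](\rho,p)$, where $W^0\equiv\Omega$ with $[\![\Omega]\!](\rho,p)=(\mathbf 0,p)$, and $W^{n+1}\equiv\mathbf{if}\ M[\bar q]=1\ \mathbf{then}\ S;W^n\ \mathbf{else}\ \mathbf{skip}$.

The existence of these sums and least upper bounds is part of Lemma 7. The diverging program $\Omega$ enters only through its stated value. We may therefore treat it as an extra atomic program whose only edge is $\Omega\xrightarrow{[\mathbf I]}\Omega$.

#### 3.2.3 Equivalence of Semantics

**Definition 5.** For a finite sequence $\pi$ of consecutive edges with labels $\mathcal E_1,\dots,\mathcal E_k$, let $\mathcal E_\pi=\mathcal E_k\circ\dots\circ\mathcal E_1$. We call $\pi$ a *good run* of $S$ if it leads from $S$ to $\downarrow$, and a *failing run* of $S$ if it leads from $S$ to $\mathsf{fail}$. A *run* is a good or failing run. Put

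$$
\mathcal G_S=\sum_{\pi\text{ good run of }S}\mathcal E_\pi,\qquad
\mathcal F_S=\sum_{\pi\text{ failing run of }S}\mathcal E_\pi .
$$

The set of runs does not depend on the input state. We first compare the two sums with the MC.

**Lemma 6.** *$\mathcal G_S$ and $\mathcal F_S$ are Kraus maps, and*

$$
\operatorname{tr}\mathcal G_S(\rho)+\operatorname{tr}\mathcal F_S(\rho)\le\operatorname{tr}\rho\qquad\text{for all }\rho\in T^+. \tag{1}
$$

*For $\rho\in\mathcal D(\mathcal H)$, the left side of (1) equals $\Pr(\lozenge\langle\mathit{sink}\rangle)$ in $\mathfrak R_\rho[\![S]\!]$, and*

$$
\mathcal G_S(\rho)=\sum_\sigma\Pr(\lozenge\langle\downarrow,\sigma\rangle)\,\sigma,\qquad
\operatorname{tr}\mathcal F_S(\rho)=\Pr(\lozenge\langle\mathsf{fail}\rangle).
$$

*Proof.* Let $\operatorname{tr}\rho=1$, and let $\pi$ be a finite sequence of consecutive edges starting at $S$. Write $p_\pi$ for the probability that the MC begins by choosing these edges. If $p_\pi>0$, write $\rho_\pi$ for the normalized quantum state they produce. We claim that

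$$
\mathcal E_\pi(\rho)=p_\pi\,\rho_\pi, \tag{2}
$$

where the right side means $\mathbf 0$ if $p_\pi=0$. This holds for the empty sequence. Appending an edge with label $\mathcal E$ turns the right side into

$$
p_\pi\operatorname{tr}\mathcal E(\rho_\pi)\cdot\frac{\mathcal E(\rho_\pi)}{\operatorname{tr}\mathcal E(\rho_\pi)}=\mathcal E(p_\pi\rho_\pi)=\mathcal E(\mathcal E_\pi(\rho)).
$$

If $p_\pi=0$ or $\operatorname{tr}\mathcal E(\rho_\pi)=0$, both sides of (2) vanish for the longer sequence. So (2) follows by induction on the length.

No edge leaves $\downarrow$ or $\mathsf{fail}$, so distinct runs are mutually exclusive events. The MC reaches $\langle\mathit{sink}\rangle$ exactly when it follows a run. Hence

$$
\sum_{\pi\text{ run of }S}\operatorname{tr}\mathcal E_\pi(\rho)=\sum_{\pi\text{ run of }S}p_\pi=\Pr(\lozenge\langle\mathit{sink}\rangle)\le1 .
$$

By scaling, both sums in Definition 5 converge on all of $T^+$, are Kraus maps, and satisfy (1).

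Finally, the MC reaches $\langle\mathsf{fail}\rangle$ exactly when it follows a failing run. It reaches $\langle\downarrow,\sigma\rangle$ exactly when it follows a good run with $\rho_\pi=\sigma$. Grouping the terms (2) accordingly gives the last two identities. ∎

The same sums give the denotational semantics.

**Lemma 7.** *All sums and least upper bounds in Definition 4 exist, and for all $(\rho,p)\in\mathcal{DR}$,*

$$
[\![S]\!](\rho,p)=\big(\mathcal G_S(\rho),\ p+\operatorname{tr}\mathcal F_S(\rho)\big)\in\mathcal{DR}.
$$

*Proof.* The pair on the right lies in $\mathcal{DR}$ by (1). Definition 4 is a recursion on programs, with an inner recursion on $n$ for each loop, so it has at most one solution. It suffices to check that the right side satisfies each clause.

*Atomic programs.* The program $\Omega$ has no runs. The runs of the other atomic programs are their outgoing edges, whose labels give the clauses directly.

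*Measurement.* A run is an edge $[M_m]$ followed by a run of $S_m$. Grouping by $m$ turns the two sums into $\sum_m\mathcal G_{S_m}\circ[M_m]$ and $\sum_m\mathcal F_{S_m}\circ[M_m]$. This gives the clause, including convergence.

*Sequential composition.* The edges of $S_1;S_2$ copy those of $S_1$ until $S_1$ reaches an end node. Cutting there identifies the runs of $S_1;S_2$ bijectively with

$$
\text{the failing runs of }S_1,\ \text{ and the good runs of }S_1\text{ followed by a run of }S_2. \tag{3}
$$

Since Kraus maps commute with sums, we get

$$
\mathcal G_{S_1;S_2}=\mathcal G_{S_2}\circ\mathcal G_{S_1},\qquad
\mathcal F_{S_1;S_2}=\mathcal F_{S_1}+\mathcal F_{S_2}\circ\mathcal G_{S_1},
$$

which gives the clause.

*Loop.* Let $W$ have body $S$. Let $R_n$ be the set of runs of $W$ that visit the node $W$ at most $n$ times, counting the start. We claim that the runs of $W^n$ correspond bijectively to $R_n$, with the same end nodes and the same maps $\mathcal E_\pi$.

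For $n=0$ both sets are empty. By (3), the runs in $R_{n+1}$ are exactly

- the edge $[M_0]$;
- the edge $[M_1]$ followed by a failing run of $S$;
- the edge $[M_1]$ followed by a good run of $S$ and a run in $R_n$.

The runs of $W^{n+1}$ have the same description, with the runs of $W^n$ in place of $R_n$ and with an identity edge for $\mathbf{skip}$ after $[M_0]$. The claim follows by induction on $n$.

Runs are finite, so the sets $R_n$ increase to the set of all runs of $W$. Thus $\mathcal G_{W^n}(\rho)$ and $\operatorname{tr}\mathcal F_{W^n}(\rho)$ are increasing subsums that converge to $\mathcal G_W(\rho)$ and $\operatorname{tr}\mathcal F_W(\rho)$. These limits are the required least upper bounds. ∎

Together, Lemmas 6 and 7 give the equivalence of the two semantics stated in [5, Sect. 3.2.3].

## 4 Weakest Preconditions

The definitions in this section are those of [5].

### 4.1 Total and Partial Correctness

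**Definition 8.** Let $P,Q$ be predicates, and write $(\rho',p')=[\![S]\!](\rho,0)$. Then

- $\models_{tot}\{Q\}S\{P\}$ iff $\operatorname{tr}(Q\rho)\le\operatorname{tr}(P\rho')$ for all $\rho\in\mathcal D^-(\mathcal H)$;
- $\models_{par}\{Q\}S\{P\}$ iff $\operatorname{tr}(Q\rho)\le\operatorname{tr}(P\rho')+\operatorname{tr}\rho-\operatorname{tr}\rho'-p'$ for all $\rho\in\mathcal D^-(\mathcal H)$.

### 4.2 Weakest (Liberal) Preconditions

**Definition 9.** With suprema taken over predicates $Q$ in the Loewner order,

$$
qwp[\![S]\!](P)=\sup\{Q\mid{}\models_{tot}\{Q\}S\{P\}\},\qquad
qwlp[\![S]\!](P)=\sup\{Q\mid{}\models_{par}\{Q\}S\{P\}\}.
$$

**Lemma 10.** *Both suprema exist and are attained. They are*

$$
qwp[\![S]\!](P)=\mathcal G_S^*(P),\qquad
qwlp[\![S]\!](P)=\mathcal G_S^*(P)+\mathbf I-\mathcal G_S^*(\mathbf I)-\mathcal F_S^*(\mathbf I).
$$

*Proof.* Call the two right sides $A$ and $B$. By Lemma 2,

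$$
\begin{aligned}
\operatorname{tr}(A\rho)&=\operatorname{tr}(P\,\mathcal G_S(\rho)),\\
\operatorname{tr}(B\rho)&=\operatorname{tr}(P\,\mathcal G_S(\rho))+\operatorname{tr}\rho-\operatorname{tr}\mathcal G_S(\rho)-\operatorname{tr}\mathcal F_S(\rho).
\end{aligned}\tag{4}
$$

From (1) and $\mathbf 0\sqsubseteq P\sqsubseteq\mathbf I$ we get $0\le\operatorname{tr}(A\rho)\le\operatorname{tr}(B\rho)\le\operatorname{tr}\rho$. So $A$ and $B$ are predicates by (F2).

By Lemma 7, the expressions in (4) are the right sides of the inequalities in Definition 8. Thus, again by (F2), total correctness means $Q\sqsubseteq A$ and partial correctness means $Q\sqsubseteq B$. ∎

### 4.3 Conditional Weakest (Liberal) Preconditions

**Definition 11.** The conditional transformers act on pairs of predicates by

$$
\begin{aligned}
qcwp[\![S]\!](P,Q)&=\big(qwp[\![S]\!](P),\ qwlp[\![S]\!](Q)\big),\\
qcwlp[\![S]\!](P,Q)&=\big(qwlp[\![S]\!](P),\ qwlp[\![S]\!](Q)\big).
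\end{aligned}
$$

A pair is evaluated at $\rho$ by $\widehat{\operatorname{tr}}((A,B)\cdot\rho)=\operatorname{tr}(A\rho)/\operatorname{tr}(B\rho)$, which is undefined if $\operatorname{tr}(B\rho)=0$.

### 4.4 Correspondence to Operational MC Semantics

**Definition 12.** For a predicate $P$, give each state $\langle\downarrow,\sigma\rangle$ of $\mathfrak R_\rho[\![S]\!]$ the reward $\operatorname{tr}(P\sigma)$, and all other states the reward $0$. The *expected reward* of reaching $\langle\mathit{sink}\rangle$ and its *liberal* version are

$$
ER=\sum_\sigma\Pr(\lozenge\langle\downarrow,\sigma\rangle)\operatorname{tr}(P\sigma),\qquad
LER=ER+\Pr(\neg\lozenge\langle\mathit{sink}\rangle).
$$

Their *conditional* versions are

$$
CER=\frac{ER}{\Pr(\neg\lozenge\langle\mathsf{fail}\rangle)},\qquad
CLER=\frac{LER}{\Pr(\neg\lozenge\langle\mathsf{fail}\rangle)},
$$

which are undefined if the denominator is $0$.

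**Theorem 13** (Gehnen, Unruh and Katoen [5]). *For every program $S$, state $\rho\in\mathcal D(\mathcal H)$ and predicate $P$,*

$$
CER=\widehat{\operatorname{tr}}\big(qcwp[\![S]\!](P,\mathbf I)\cdot\rho\big),\qquad
CLER=\widehat{\operatorname{tr}}\big(qcwlp[\![S]\!](P,\mathbf I)\cdot\rho\big).
$$

*In each equation, one side is defined exactly when the other is.*

*Proof.* In each of the following lines, the first equality is Lemma 6 and the second is (4):

$$
\begin{aligned}
ER&=\operatorname{tr}(P\,\mathcal G_S(\rho))=\operatorname{tr}\big(qwp[\![S]\!](P)\,\rho\big),\\
LER&=\operatorname{tr}(P\,\mathcal G_S(\rho))+1-\operatorname{tr}\mathcal G_S(\rho)-\operatorname{tr}\mathcal F_S(\rho)=\operatorname{tr}\big(qwlp[\![S]\!](P)\,\rho\big),\\
\Pr(\neg\lozenge\langle\mathsf{fail}\rangle)&=1-\operatorname{tr}\mathcal F_S(\rho)=\operatorname{tr}\big(qwlp[\![S]\!](\mathbf I)\,\rho\big).
\end{aligned}
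$$

So the two sides of each claimed equation have the same numerator and the same denominator. ∎

## 5 Example

We apply the closed forms to a loop that can terminate, fail and diverge. Let $\bar q$ consist of two qubits, with basis $|0\rangle,\dots,|3\rangle$. Let $U$ be any unitary with $U|1\rangle=(|0\rangle+|1\rangle+|2\rangle)/\sqrt3$ and $U|3\rangle=|3\rangle$. Take $M_0=|0\rangle\langle0|$, $M_1=\mathbf I-M_0$ and $O=\mathbf I-|2\rangle\langle2|$, and consider

$$
W\equiv\mathbf{while}\ M[\bar q]=1\ \mathbf{do}\ \big(\mathbf{observe}(\bar q,O);\ \bar q:=U\bar q\big).
$$

A complete iteration applies $L=UOM_1=U|1\rangle\langle1|+|3\rangle\langle3|$. For each number $k$ of complete iterations there is one good run and one failing run, with the following operators.

| | good run: $M_0L^k$ | failing run: $(\mathbf I-O)M_1L^k$ |
|---|---|---|
| $k=0$ | $\lvert0\rangle\langle0\rvert$ | $\lvert2\rangle\langle2\rvert$ |
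| $k\ge1$ | $3^{-k/2}\lvert0\rangle\langle1\rvert$ | $3^{-k/2}\lvert2\rangle\langle1\rvert$ |

Put $a=\langle0|P|0\rangle$. Since $\sum_{k\ge1}3^{-k}=\frac12$, Lemma 10 gives

$$
qwp[\![W]\!](P)=\operatorname{diag}(a,\tfrac a2,0,0),\qquad qwlp[\![W]\!](P)=\operatorname{diag}(a,\tfrac a2,0,1).
$$

On input $(|1\rangle+|3\rangle)/\sqrt2$, the loop terminates normally, fails and diverges with probabilities $\frac14$, $\frac14$ and $\frac12$. Theorem 13 yields $CER=a/3$ and $CLER=(a+2)/3$.

Here the single state $\langle\downarrow,|0\rangle\langle0|\rangle$ is reached after arbitrarily many iterations. The loop case in Appendix A.1 of the arXiv version of [5] takes a maximum of these iteration counts. In general that step needs a limit, which the increasing sets $R_n$ in the proof of Lemma 7 provide.

## 6 Conclusion

The correspondence theorem follows from computing the MC, the denotational semantics and both preconditions from the same two sums over runs. In infinite dimensions, the bound on the total probability of the runs makes these sums converge absolutely.

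The paper [5] also gives syntactic rules for the transformers and proves that preconditions exist for abstract maps that need not come from programs. The theorem does not depend on those additional statements, and we have not reproved them.
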